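# An effective characterization of two-variable logic with child and descendant on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable whether a regular language of finite unranked trees is definable in two-variable first-order logic with the child relation, the descendant relation and the sibling order. This is the logic of the navigational core of XPath 1.0. For trees of bounded degree the result also covers the next-sibling relation.

## 1 Introduction

Over finite words, first-order logic with two variables is well understood. Etessami, Vardi and Wilke [4] identified it with unary temporal logic. Thérien and Wilke [11] showed how to decide whether a regular language is definable in it, with or without the successor relation. Krebs and Straubing [6], and independently Kufleitner and Weil [7], did the same for the levels of the alternation hierarchy in $\mathrm{FO}^2[<]$.

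Over trees, two-variable logic is the navigational part of XPath (Marx and de Rijke [8]), and much less is known. Bojańczyk and Walukiewicz [2] characterized the logics with downward modalities only, and Bojańczyk [1] the logic with descendant and ancestor modalities. The closest result to ours is that of Place and Segoufin [9]. They decided definability in two-variable logic with the descendant relation and the sibling order, and in variants with other horizontal modalities. They left open the addition of the child relation.

Here we show that definability is decidable when the child relation is added. The resulting logic expresses exactly the tree properties of Core XPath with the axes of XPath 1.0 [5]. The difficulty is that once a formula has evaluated one subtree, it can use the answer to single out a neighbouring subtree, evaluate that one, and continue.

Our use of loops is in the spirit of Krebs and Straubing. Their local-global theorem [6, Theorem 3.1] uses the monotonicity of subword information to cut a path into boundedly many pieces, so that everything is decided on loops. They then repeat loops of bounded size to defeat every finer congruence without changing the image in the monoid [6, Theorem 6.1]. We also find and repeat loops, along the branches of a tree.

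We borrow several other ideas. Relativization to antichains is from [1]. Letting a subtree of known value imitate an unknown one is the idea of the relaxed games of [9]. Splitting at first and last occurrences is the standard tool for $\mathrm{FO}^2[<]$. The proof of Lemma 5.6 is the usual argument that a chain-transitive system has no proper attractor [3]. Apart from basic automata theory and the results on words in [4, 11], the paper is self-contained.

Section 2 defines *obstructions*, and Section 3 shows that they rule out definability. Section 4 finds loops that witness the failure of definability. Section 5 turns these into a finitely presented obstruction, and Section 6 deduces decidability.

## 2 Preliminaries

### 2.1 Trees and regular languages

Trees are finite, ordered and unranked, with letters from a finite alphabet $A$. A *context* is a tree with a hole at one leaf. We fix a regular tree language $L$.

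Two trees have the same *value* if no context puts one inside $L$ and the other outside. The set $H$ of values is finite. One can compute a finite monoid $M$, a homomorphism $H^*\to M$, and maps $a:M\to H$ for $a\in A$, such that a node with letter $a$ whose children have values $h_1,\dots,h_k$ has value $a(h_1\cdots h_k)$. Products of values are always taken in $M$. For $l,r\in M$ and $w\in H^d$, where $d\in\{1,2\}$, we compute $a(lwr)$ coordinatewise.

### 2.2 Two-variable logic

*Formulas* are built from letters using Boolean operations and six existential modalities. Four are *outer*: parent, proper ancestor, left sibling and right sibling. Two are *inner*: child and proper descendant. A sibling modality reaches any sibling on the given side. A language is *definable* if it consists of the trees whose root satisfies some formula.

These are the languages definable in two-variable logic with child, descendant and sibling order. The translation of [4, 8] applies, because each possible relative position of two nodes is a finite union of compositions of the six moves.

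Suppose that a formula selects an antichain in every tree. Then any definable property of the subtree at a selected node can be tested at that node. We can also test, at the root, any definable property of the tree obtained by deleting everything below the selected nodes and relabelling them according to formulas. Both facts follow by guarding the modalities. We call this *relativization*.

**Lemma 2.1.** *If $L$ is definable, then it satisfies:*

**(H)** *For all $a\in A$ and $h\in H$, the word language $\{h_1\cdots h_k\in H^*: a(h_1\cdots h_k)=h\}$ is definable in $\mathrm{FO}^2[<]$.*

*Proof.* Let $L$ be defined with modal depth $n$, and let $u,v\in H^*$ agree on two-variable sentences of quantifier depth $n+1$. Fix a tree of each value, substitute these into $a(u)$ and $a(v)$, and put the results in a common context.

Relate each node outside the substituted trees to itself. For $k\le n$, relate corresponding nodes of two substituted trees if their positions in $u$ and $v$ agree on two-variable formulas of quantifier depth $k$. By induction on $k$, related nodes agree on formulas of modal depth $k$. Since the context was arbitrary, $a(u)=a(v)$. ∎

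### 2.3 Obstructions

We will annotate trees with the truth values of formulas, so we need a slightly more general setting. A *scheme* consists of a finite alphabet $A'$ mapping to $A$, a set of *admissible* pairs in $A'\times A'^*$, and a set of *root letters*. A tree over $A'$ is *admissible* if the letters of each node and its children form an admissible pair. It is *complete* if, in addition, its root carries a root letter. The same terms apply to contexts, whose hole now carries a letter. Values are computed by projecting to $A$. In the *trivial scheme*, $A'=A$ and all trees are complete.

**States.** Let $Q$ be a partially ordered set of *states*. A state $q$ has a letter $a_q$, a nonempty set $X_q\subseteq H$, and a set $Z_q\subseteq H^2$. It is *live* if $Z_q\ne\emptyset$, and *dead* otherwise. We require:

- each $h\in X_q$ is the value of an admissible tree with root letter $a_q$;
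- $X_q$ is a singleton if $q$ is dead;
- $q\le q'$ implies $a_q=a_{q'}$, $X_q\subseteq X_{q'}$ and $Z_q\subseteq Z_{q'}$.

Informally, $Z_q$ lists pairs of values along a branch on which two trees differ, and $X_q$ lists values of subtrees beside that branch.

**Rules.** A *rule* has a live *head* $q$, a finite set of *slots* $s$ carrying states $q_s$, and a nonempty set of *patterns*. A pattern is a word over the slots that contains every slot and whose letters form an admissible pair with $a_q$. We *fill* a pattern by choosing a value in $X_{q_s}$ at each occurrence of each slot $s$.

A *morphism* $\phi:\rho\to\rho'$, between rules with heads $q\le q'$, is a map on slots that sends patterns to patterns and satisfies $q_s\le q_{\phi(s)}$.

**Links.** A *link* is a tuple $(\phi:\rho\to\rho',s,l,r)$. Here $s$ is a slot of $\rho$ with a live state, and $l,r$ are the products to the left and right of an occurrence of $s$ in a filled pattern. The link's *sources* are the two heads, its *targets* are $q_s$ and $q_{\phi(s)}$, and its *action* is $w\mapsto a_q(lwr)$. It is *simple* if $\phi$ is an identity. Its two *sides* are the simple links $(\mathrm{id}_\rho,s,l,r)$ and $(\mathrm{id}_{\rho'},\phi(s),l,r)$.

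**Routes.** A *configuration* is a pair $(q,w)$ with $q$ live and $w\in H^d$. For $W\in\{X,Z\}$, we also write $W$ for the set of configurations with $w\in W_q$.

A simple link gives *moves* from $(q,a_q(lwr))$ to $(q_s,w)$. Now take a chain of $k$ links, the targets of each being the sources of the next, with composite action $g$. It gives *jumps of length $k$* from $(p,g(w))$ to $(p',w)$, where $p$ is either source of the first link and $p'$ is either target of the last. An *$n$-route* is a sequence of moves and of jumps of length at least $n$.

By substituting trees into the filled patterns, a route from $(p,w)$ to $(p',w')$ yields an admissible context. This context has root letter $a_p$ and hole letter $a_{p'}$, and sends $w'$ to $w$.

An **obstruction** consists of states, a possibly infinite set of rules, and a set of links between these rules that is closed under taking sides. Every live state must head a rule, and the following conditions must hold.

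**(O1)** If a live state $q$ is below the head of a rule $\rho'$, then some rule with head $q$ has a morphism to $\rho'$.

**(O2)** Let $\rho$ have head $q$, and let $W\in\{X,Z\}$.
- (a) From each $(q,w)\in W$ there is a move along $\rho$ into $W$.
- (b) For each slot $s$ and each $(q_s,w)\in W$, there is a move along $\rho$, through $s$, from $W$ to $(q_s,w)$.

**(O3)** Take a link $(\phi:\rho\to\rho',s,l,r)$, a set $S$ of slots of $\rho'$, and a direction, left or right. Then there are a link $(\tilde\phi:\tilde\rho\to\tilde\rho',\tilde s,l,r)$ with the same sources and targets, and morphisms $\pi:\tilde\rho\to\rho$ and $\pi':\tilde\rho'\to\rho'$, such that:
- $\phi\pi=\pi'\tilde\phi$ and $\pi(\tilde s)=s$;
- in the patterns of $\tilde\rho'$, whether a position has a slot of $\pi'^{-1}(S)$ in the given direction depends only on its own slot.

**(O4)** For every $n$, there are $n$-routes from each member of $X$ to each member of $X$, and from each member of $Z$ to each member of $Z$. There is also an $n$-route from $(q,h)$ into $X$ whenever $h$ is a coordinate of a pair in $Z_q$.

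**(O5)** For some $(q,(h,h'))\in Z$, some complete context with hole letter $a_q$ puts exactly one of $h,h'$ in $L$.

## 3 Obstructions and definability

**Theorem 3.1.** *If a scheme has an obstruction, then no formula agrees with $L$ on all its complete trees.*

*Proof.* Let $\Diamond$ be a modality and let $\Gamma\subseteq A'$. The *extended scheme* has alphabet $A'\times\{0,1\}$. A pair is admissible if its projection is admissible and its bits obey the relevant equation below.

| Modality | Equation |
|---|---|
| parent | a child has bit 1 iff the parent's letter is in $\Gamma$ |
| ancestor | a child has bit 1 iff the parent has a letter in $\Gamma$ or bit 1 |
| left (right) sibling | a child has bit 1 iff some child to its left (right) has a letter in $\Gamma$ |
| child | the parent has bit 1 iff some child has a letter in $\Gamma$ |
| descendant | the parent has bit 1 iff some child has a letter in $\Gamma$ or bit 1 |

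The new root letters are those over old root letters, with bit 0 in the outer cases. In a complete tree, the bits are then the truth values of $\Diamond\Gamma$.

**Lemma 3.2.** *If a scheme has an obstruction, then so does each extended scheme.*

Given the lemma, we use induction on the number of modalities in the formula. An innermost modal subformula has the form $\Diamond\Gamma$, and over the extended scheme it can be replaced by a test of the bit.

A formula without modalities depends only on the root letter. By (O4), both values in (O5) are values of admissible trees with root letter $a_q$. Inserting these in the context of (O5) gives two complete trees with the same root letter, exactly one of which is in $L$. ∎

*Proof of Lemma 3.2.* A *marking* of a rule assigns bits to its head and slots so that all its patterns remain admissible.

*The new states.* These are certain pairs $(q,b)$, with letter $(a_q,b)$ and with the same sets $X_q,Z_q$. Pairs with equal bits are ordered as in $Q$.

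For dead $q$, we keep $(q,b)$ if the value of $q$ is that of an admissible tree with root letter $(a_q,b)$. At least one bit qualifies, and in the outer cases both do. For live $q$, we keep $(q,b)$ under the following conditions.

- *Parent or sibling:* some marking gives bit $b$ to a slot with state $q$.
- *Child:* some marking gives bit $b$ to the head $q$ of a rule. A rule determines this bit, since every pattern contains every slot.
- *Ancestor:* $b=\beta$, where $\beta$ records whether the hole in (O5) has an ancestor in $\Gamma$. If some live state has its letter in $\Gamma$, we first prolong that context by a route to a member of $Z$ with this state, and then by one more move into $Z$. So $\beta=0$ only if no live state has its letter in $\Gamma$. Consequently a head with bit $\beta$ passes $\beta$ to all its slots.
- *Descendant:* $b=\beta$, where $\beta$ records whether, for some $(p,h)\in X$, some admissible tree with root letter $a_p$ and value $h$ contains a letter of $\Gamma$.

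We check that the values of a new live state belong to admissible trees with the new root letter. In the outer cases, any root bit can be propagated downwards. In the child case, apply (O2a) to a rule giving the required bit. In the descendant case the claim is clear if $\beta=0$. If $\beta=1$, take a nonempty route to $(p,h)$ and insert the tree containing a letter of $\Gamma$.

In the inner cases the new states are closed downwards: if $(q',b)$ is new and $q\le q'$, then $(q,b)$ is new. For dead $q$ this follows from the preceding paragraph. For live $q$ it follows from (O1) in the child case, and is trivial in the descendant case.

*The new rules and links.* New rules are marked rules all of whose states are new. New links are old links whose two rules are marked so as to be new, with $\phi$ preserving all bits, including that of the head.

Pulling back the bits of a new rule along a morphism gives a marking. Its slots carry new states, by definition in the outer cases and by downward closure in the inner cases. This proves (O1) and (O3). Condition (O2) and closure under sides are inherited.

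*Lifting a link in the outer cases.* Suppose that $(q,b)$ is new for one of the sources $q$. In the sibling cases, first replace the link using (O3), with $S$ the set of slots whose letter is in $\Gamma$. In every outer case, giving both heads the bit $b$ now determines markings of both rules, and all slots receive new states. So the side with source $q$ becomes a new link. If both sources are new with bit $b$, the whole link does.

*Lifting a link in the inner cases.* Suppose that the larger target is new with bit $c$. Give its slot this bit, give the other slots of $\rho'$ any bits that make their states new, and pull back to $\rho$. It suffices to check that the head of $\rho'$ is new.

This is immediate in the child case, and in the descendant case with $\beta=1$. If $\beta=0$, then (O2a) shows that no slot has a letter in $\Gamma$, and that no admissible tree for a dead slot contains such a letter. All bits are therefore 0. In each case we obtain a new link.

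These constructions also show that every new live state heads a new rule.

*Lifting routes.* In the outer cases, an $(n+1)$-route lifts to an $n$-route starting at any new state over its first state. We lift its links in order. On reaching a jump, we replace its first link by a move along the side at which we stand. Both targets of that link become new with the same bit, so the remaining links lift to a chain.

In the inner cases, an $(n+1)$-route lifts to an $n$-route ending at any new state over its last state. We work backwards, replacing the last link of each jump by a move along the side at which we must end. Both sources of that link become new with the same bit: in the child case the two rules have the same letters in their slots, and in the descendant case the bit is $\beta$. The remaining links again lift to a chain.

*Condition (O4).* In the ancestor and descendant cases each live state has just one bit, so we are done. In the parent and sibling cases, we must also be able to prescribe the final bit. Choose a marked slot that has this bit and the final state, and use (O2b) to end the route with a move through it. In the child case, we prescribe the initial bit by using (O2a) to begin with a move along a rule that gives it.

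*Condition (O5).* In the inner cases, give the hole a bit that makes $q$ new and propagate bits upwards. In the outer cases, propagate bits downwards from the root. For the ancestor modality the hole receives $\beta$. For the parent and sibling modalities, first prolong the context by a move into $Z$ along a rule that has a marking. Such a move exists by (O2a) and (O3), and the hole then receives a bit that makes its state new. ∎

## 4 A local-global theorem for trees

Throughout this section, $L$ satisfies (H) and is not definable.

### 4.1 Critical classes

We consider classes of trees over finite sets of *labels*. Each label has a letter in $A$ and is either *open* or *closed*. Closed labels occur only at leaves and carry a prescribed value. The values of open nodes are computed as usual.

A class is *easy* if there are formulas over its labels that determine the value of each of its trees. Otherwise it is *hard*. It is *closed under grafting* if we stay in the class whenever we replace a subtree by a subtree of a member with the same root label.

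To *close* an open node with label $b$ and value $h$ is to replace its subtree by a leaf with a new closed label $(b,h)$, which has the letter of $b$ and value $h$. A *piece* of a tree is obtained by taking a subtree and closing an antichain of open nodes. Write $\mathcal C[B]$ for the class of pieces of members of $\mathcal C$ whose open labels all lie in $B$.

Let $\mathcal C$ be hard and closed under grafting, and choose $B$ minimal with $\mathcal C[B]$ hard. We call $\mathcal C[B]$ a *critical class*. It is closed under taking pieces. It is also closed under grafting, since we can graft in the trees from which the pieces were taken. Clearly $B\neq\emptyset$.

**Lemma 4.1.** *Let $u\in B^+$. Then $\mathcal C[B]$ contains two trees with different values that differ only below one open node, and such that the labels from the root to that node contain $u$ as a subword.*

*Proof.* We first show, by induction on $|u|$, that the trees of $\mathcal C[B]$ with no branch containing $u$ form an easy class. For $|u|=1$ this is the minimality of $B$.

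Let $u=bu'$, and consider the topmost nodes labelled $b$. The subtrees at their children avoid $u'$, so we can evaluate them by induction and relativization. By (H), we can then evaluate the topmost $b$-nodes. Closing these leaves a tree in the easy class $\mathcal C[B\setminus\{b\}]$.

Now take any tree of $\mathcal C[B]$ and select, on each branch, the first node at which $u$ has been read. This is a definable antichain whose nodes all have the same label. Graft one fixed tree at these nodes, one node at a time. If the lemma were false, no graft would change the value at the root. Closing the selected nodes would then give a tree avoiding $u$, which we can evaluate by relativization. So $\mathcal C[B]$ would be easy. ∎

### 4.2 A tower of classes

To *refine* a tree, give every node a new label that records:

- its old label and that of its parent, if any;
- the sets of old labels of its children, its proper descendants, its left siblings and its right siblings.

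Letters, values and the distinction between open and closed are retained. Refinement preserves hardness, because the new labels are definable. It preserves closure under grafting, because a graft between nodes with the same new label leaves all recorded information correct.

Let $\mathcal C_0$ be a critical class obtained from the class of all trees over $A$. Let $\mathcal C_{m+1}$ be a critical class obtained from the refinement of $\mathcal C_m$. Write $B_m$ for the open labels of $\mathcal C_m$, and say that its nodes and labels have *level* $m$.

A node of level $m+1$ has an *origin* of level $m$ with the same value. If it is open, its children correspond to all the children of its origin. Its label determines that of its origin, so a label $c$ has a projection $c|i$ to each lower level $i$.

By Lemma 4.1, each label in $B_{m+1}$ occurs properly below each label in $B_{m+1}$. Hence all these labels record the same set $\Lambda_m$ of descendant labels, and $B_{m+1}|m\subseteq\Lambda_m$. Each of them also records an open child.

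Call an open node of level $i$ *proper* if its proper descendants have labels in $\Lambda_i$. Origins of open nodes are proper, and so are open children of proper nodes. Let $V_i$ be the set of pairs (label, value) of proper nodes of level $i$. The sets $V_m|i$ decrease with $m$ to a nonempty set $\bar V_i$. Let $\bar B_i$ be its set of labels. Note that $\bar V_{i+1}|i=\bar V_i$.

A *row* $(b;c_1,\dots,c_k)$ lists the labels of a proper node and its children, and $b$ is its *head*. A *filling* gives each closed $c_j$ its own value, and each open $c_j$ a value $h_j$ with $(c_j,h_j)\in V_i$. By grafting, the resulting value $h$ of the head satisfies $(b,h)\in V_i$. We draw an *edge* from $(b,h)$ to each $(c_j,h_j)$ with $c_j$ open. Rows, fillings and edges project to lower levels.

Let $D_i$ be the set of vertices reachable by a nonempty path from *every* vertex of $\bar V_i$, and put $E_i=D_i\cap\bar V_i$. Then $D_{i+1}|i\subseteq D_i$ and $E_{i+1}|i\subseteq E_i$.

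**Lemma 4.2.**

1. *If $c\in\Lambda_m$ is closed with value $h$, and $c|i$ is open, then $(c|i,h)\in D_i$.*
2. *Every label of $\bar B_i$ occurs in $E_i$.*

*Proof.* Each $v\in\bar V_i$ is the projection of an open node of level $m+1$. The origin $x$ of that node has a proper descendant with each label in $\Lambda_m$. Projecting the path to a descendant labelled $c$ proves (1).

Call $m>i$ *large* if all open nodes of level $m-1$ project into $\bar V_i$. For large $m$, the descendants of $x$ with labels in $B_{m+1}|m$ show that $v$ reaches vertices of $\bar V_i$ with every label in $\bar B_i$. It remains to see that $E_i\ne\emptyset$. A lowest open node in the subtree of $x$ has a closed child whose origin is open. This child projects into $\bar V_i$, and into $D_i$ by (1). ∎

A filling is *deep* if it puts all open children in $D_i$. By Lemma 4.2(1), deep fillings project to deep fillings.

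Take a deeply filled row whose head $b$ has letter $a$. Let $c_j$ be open, and let $l,r$ be the products on its two sides. For each $w\in H^d$ we have a *step* from $(b,a(lwr))$ to $(c_j,w)$. A *walk* is a sequence of steps. Steps project to steps. Edges out of $D_i$ are steps, because $D_i$ is closed under edges.

**Theorem 4.3.** *At every level $i$ there is a nonempty closed walk on pairs of values that visits every label of $\bar B_i$. At each of its vertices the two coordinates are distinct, and each coordinate has a walk into $E_i$.*

*Proof.* Let $u\in\bar B_i^+$. We find a walk on pairs whose labels contain $u$ as a subword, whose first pair has distinct coordinates, and whose last two coordinates both have walks into $E_i$. Every vertex of such a walk has both properties. When $u$ lists $\bar B_i$ sufficiently many times, the walk contains the required loop.

Fix a large $m$. Suppose first that $\bar V_i\subseteq D_i$. Apply Lemma 4.1 at level $m+1$ to a word projecting to $u$. The origins of the nodes on the resulting path are proper. Their open children project into $\bar V_i\subseteq D_i$, and Lemma 4.2(1) applies to their closed children. So the path, with its two sequences of values, projects to the required walk.

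Otherwise, take a lowest proper node of level $m$ whose projection $(b,h')$ is outside $D_i$. Its children project to a deep filling. One of them has an open origin, and so projects into $E_i$. Thus $(b,h')$ has a step into $E_i$.

By Lemma 4.2(2), there is a path in $D_i$ that reads $u$ and ends at some $(b,h)\in E_i$. Replace $h$ by $h'$ at its end, keeping the other values in the fillings and recomputing upwards. This gives a second path of edges. Its first value differs from that of the original path, since otherwise $(b,h')$ would be in $D_i$. The two paths together form the required walk. ∎

### 4.3 Passing to the limit

Consider, at each level, the strongly connected components of the graph of steps on pairs that contain a loop as in Theorem 4.3. Each such component projects into one at the previous level. By König's lemma we can choose components $F_i$ with $F_{i+1}|i\subseteq F_i$.

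A *type* is a sequence $\tau$ of labels $\tau|i$, one at each level, compatible with projection. Types form a compact space in the product topology. Let $\Sigma$ be the set of types that are open at every level.

For $\sigma\in\Sigma$, let $\mathrm{Ch}(\sigma)$ consist of the types $\tau$ such that, for every $i$, the label $\sigma|(i+1)$ records $\tau|i$ as a child. This set is compact and projects onto each of the recorded sets. Since labels record parents, $\tau\in\mathrm{Ch}(\sigma)$ determines $\sigma$. Let $\Omega$ be the union of $\Sigma$ and all the sets $\mathrm{Ch}(\sigma)$.

For $\sigma\in\Sigma$, put
$$X(\sigma)=\{h:(\sigma|i,h)\in D_i\text{ for all }i\},\qquad Z(\sigma)=\{w:(\sigma|i,w)\in F_i\text{ for all }i\}.$$
These are decreasing intersections of nonempty finite sets, so they are nonempty and are attained at a finite level. A type $\tau\in\Omega\setminus\Sigma$ is eventually closed, with some value $h$. We put $X(\tau)=\{h\}$ and $Z(\tau)=\emptyset$.

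Let $f(\tau)$ consist of the letter of $\tau$ and the sets $X(\tau)$ and $Z(\tau)$. Order such triples by equality of letters and inclusion of sets. Then $f$ is *semicontinuous*: $f(\tau')\le f(\tau)$ for all $\tau'\in\Omega$ near $\tau$. When $\tau\in\Sigma$ and $\tau'\notin\Sigma$, this follows from Lemma 4.2(1). The other cases are immediate.

A *point* is a member of $\Sigma\times H^d$. Let $\mathbf X$ and $\mathbf Z$ be the sets of points $(\sigma,w)$ with $w\in X(\sigma)$ and $w\in Z(\sigma)$, respectively. A *limit step* is a pair of points that projects to a step at every level. If it leads from type $\sigma$ to type $\tau$, then $\tau\in\mathrm{Ch}(\sigma)$.

**Corollary 4.4.** *Let $\mathbf W$ be $\mathbf X$ or $\mathbf Z$.*

1. *Each point of $\mathbf W$ has an incoming and an outgoing limit step within $\mathbf W$.*
2. *At each level, there is a walk from the projection of any point of $\mathbf W$ to that of any other. There is also a walk from either coordinate of a point of $\mathbf Z$ to any point of $\mathbf X$.*

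*Proof.* Points of $\mathbf X$ project into $E_i$, from which all of $D_i$ is reachable. Points of $\mathbf Z$ project into $F_i$. This gives (2). It also shows that each projection lies on a nonempty closed walk in $D_i$ or $F_i$, so König's lemma gives (1). ∎

## 5 Effective characterization of definability

### 5.1 Finite presentations

An obstruction may need infinitely many rules because of (O3). We now describe finite data that generate them. We work over the trivial scheme, with a finite set $Q$ of states.

A *block* has a live head $q$ and finitely many slots carrying states. It is either *single*, with one slot and one pattern of length one, or *free*, with all words containing every slot as its patterns. It also has sets $P,P^-,P^+\subseteq M$ and a set $T$ of triples $(s,l,r)$. We require:

**(B1)** Each member of $P$ is the product of a filled pattern. For each $(s,l,r)\in T$, the state $q_s$ is live, and $l,r$ are the products on the two sides of an occurrence of $s$ in a filled pattern.

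**(B2)** For $W\in\{X,Z\}$, each slot $s$ and each $(q_s,w)\in W$, there are $(s,l,r)\in T$, $l_0\in P^-$ and $r_0\in P^+$ with $a_q(l_0lwrr_0)\in W_q$.

A *bundle* is a finite rooted tree of blocks, all single or all free. To avoid confusion with our other trees, we speak of its *top* block and of the immediate *subordinates* of a block. We require:

- If $I$ is a subordinate of $I'$, then their heads satisfy $q\le q'$ and $P_I\subseteq P_{I'}$. There is a specified surjection $\phi$ from the slots of $I$ to those of $I'$, with $q_s\le q_{\phi(s)}$.
- Every live state strictly below the head of a block heads one of its subordinates.

A bundle may have one *flag*. This is a triple $(s,l,r)$ of a subordinate of the top block, such that $(\phi(s),l,r)$ is a triple of the top block.

A *product* is a sequence of bundles with the same underlying tree and the same heads, at most one of which is flagged. At each vertex it defines a rule, by taking the disjoint union of the slots and concatenating the patterns. The set $P$ of this rule is $P_1\cdots P_k$. Its triples are the $(s,l_0l,rr_0)$ with
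$$(s,l,r)\in T_j,\qquad l_0\in P_1\cdots P_{j-1},\qquad r_0\in P_{j+1}\cdots P_k.$$
These triples give simple links. A flag, extended in the same way, gives links from a subordinate rule to the top rule. The sides of these links are among the simple links.

Let $S$ be a nonempty set of top slots of a free bundle $\mathfrak B$. A *left splitting* at $S$ is a product $\mathfrak B_1\mathfrak B_2\mathfrak B_3$ with the same tree and heads as $\mathfrak B$, whose factors are free, single and free. At each vertex it has a surjection $\pi$ from its slots to those of $\mathfrak B$. These maps commute with the maps $\phi$ and satisfy $q_s\le q_{\pi(s)}$. We also require:

**(S1)** No top slot of $\mathfrak B_1$ maps into $S$, and the top slot of $\mathfrak B_2$ does.

**(S2)** At each vertex, $P\subseteq P_1P_2P_3$. Each triple $(s,l,r)$ comes from a triple $(\tilde s,l,r)$ of the product, with $\pi(\tilde s)=s$ and $q_{\tilde s}=q_s$. A flag comes in this way from an extended flag, with also $q_{\phi(\tilde s)}=q_{\phi(s)}$.

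**(S3)** At each vertex, $P_j^-=P^-P_1\cdots P_{j-1}$ and $P_j^+=P_{j+1}\cdots P_3P^+$.

Right splittings are symmetric.

A **finite presentation** consists of $Q$, a finite set of bundles, and a subset of *seeds*, with the following properties.

- The set is closed under taking the sub-bundle at a vertex.
- Every free member has left and right splittings at every $S$, with factors in the set.
- At every vertex of a seed, $P^-=P^+=\{1\}$ and (O2a) holds.
- Every live state heads a seed, and (O4) and (O5) hold for the links of the seeds.

**Theorem 5.1.** *A regular tree language is definable if and only if it satisfies (H) and admits no finite presentation.*

*Proof of necessity.* By Lemma 2.1 and Theorem 3.1, it suffices to build an obstruction from a finite presentation. Starting from the seeds, form all products obtained by splitting a factor, or by passing to the sub-bundles at one vertex in all factors. Take all their rules and links.

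Subordinates give (O1). By (S2), splitting preserves every link, with its sources, targets and action. This gives (O2a). By (S2) and (S3), the sets $P^-,P^+$ of a factor are always contained in the products of the sets $P$ to its left and right. Hence (B2) gives (O2b).

For (O3) to the left, pass to sub-bundles so that $\rho'$ is the top rule. There is nothing to do if $S$ is empty. Otherwise take the first factor with a slot in $S$, and split it if it is free. The first slot over $S$ now belongs to a single factor, as required. The other direction is symmetric. Finally, (O4) and (O5) already hold for the seeds. ∎

For the converse, assume that $L$ satisfies (H) and is not definable. We construct a finite presentation from the objects of Section 4.

### 5.2 The states

**Lemma 5.2.** *There is a semicontinuous map $\kappa$ from $\Omega$ onto a finite partially ordered set $Q$ with the following property. If $\kappa(\tau')\le\kappa(\tau)$, then $f(\tau')\le f(\tau)$, and $\tau$ is the limit of a sequence $\tau_k$ with $f(\tau_k)=f(\tau')$ and $\kappa(\tau_k)\ge\kappa(\tau')$.*

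*Proof.* We define finitely many closed subsets of $\Omega$, by induction on a value $e$ of $f$. For each collection $K$ of sets defined for values strictly below $e$, let $G(e,K)$ be the closure of $f^{-1}(e)\cap\bigcap K$. Put
$$\kappa(\tau)=\{(e,K):\tau\in G(e,K)\},$$
and order these sets by inclusion. Since the sets $G(e,K)$ are closed, $\kappa$ is semicontinuous. Since $f$ is semicontinuous, $f(\tau)$ is the greatest $e$ occurring in $\kappa(\tau)$. This gives the first assertion.

Now let $e=f(\tau')$, and let $K$ consist of all the sets defined for smaller values that contain $\tau'$. Then $\tau'\in G(e,K)$, so $\tau\in G(e,K)$. It remains to see that every member of $f^{-1}(e)\cap\bigcap K$ lies in every $G(e_1,K_1)$ containing $\tau'$. If $e_1<e$, this set belongs to $K$. If $e_1=e$, then $K_1\subseteq K$, because the members of $K_1$ are closed. ∎

We take $Q$ as our set of states, giving $\kappa(\tau)$ the letter and sets of $f(\tau)$. The live states are those of the types in $\Sigma$. Following origins back to trees over $A$ shows that the required letters and values occur together.

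### 5.3 The bundles

A *test* is a set of labels of one level. It applies to higher labels and to types by projection. We combine tests by passing to a common level. A test $J$ is an *interval* of $\sigma\in\Sigma$ if, for large $i$, the positions passing $J$ are consecutive in every row with head $\sigma|i$. It is *single* if there is exactly one such position.

Let $P(\sigma,J)$ consist of the products over $J$ that occur, for all large $i$, in a deeply filled row with head $\sigma|i$. For $\tau\in\mathrm{Ch}(\sigma)\cap\Sigma$ passing $J$, define $T(\sigma,J,\tau)$ in the same way. Its members are the pairs of products within $J$ on the two sides of a position labelled $\tau|i$.

Both sets are decreasing intersections of finite sets. They are therefore attained at a finite level, and are semicontinuous in $\sigma$ and $\tau$. The following properties also pass from $\sigma$ to all nearby types in $\Sigma$: having $J$ as an interval, having it as a single interval, and having $\mathrm{Ch}(\sigma)$ meet or avoid a given test.

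Relative to $\sigma$, a *centre* of a test is a type $\tau\in\mathrm{Ch}(\sigma)$ passing it, such that $\kappa\le\kappa(\tau)$ on all types of $\Omega$ passing it. We will use this fact:

**(∗)** For any test $J$, we can cover $\mathrm{Ch}(\sigma)\cap J$ by at most $|Q|$ disjoint tests inside $J$, each with a centre. Any $k$ given members can be made centres at the cost of $k$ more tests.

Indeed, each member is a centre of the test $\{\tau|i\}$ for large $i$. Such tests are nested or disjoint. Take the maximal members of a finite subcover, and merge those whose centres have the same state. To prescribe centres, first remove a small test around each of them.

A block is *realized* at $\sigma$ on an interval $J$, single if the block is single, when the following hold.

- Its head is at most $\kappa(\sigma)$ and has the same sets $X$ and $Z$.
- Its slots correspond to disjoint tests inside $J$ that cover $\mathrm{Ch}(\sigma)\cap J$. Each test has a centre, and the slot carries the state of its centres.
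- $P=P(\sigma,J)$. The set $T$ consists of the $(s,l,r)$ with $q_s$ live and $(l,r)\in T(\sigma,J,\tau)$ for some centre $\tau$ of $s$.
- If the block has slots, then for large $i$ the products to the left and right of $J$, in every deeply filled row with head $\sigma|i$, lie in $P^-$ and $P^+$.

**Lemma 5.3.** *Data realized in this way satisfy (B1) and (B2).*

*Proof.* In a row with head $\sigma|i$, the children's labels project at level $i-1$ onto exactly $\mathrm{Ch}(\sigma)|(i-1)$. So for large $i$, the positions passing $J$ spell a pattern.

Let $\tau\in\mathrm{Ch}(\sigma)$ pass the test of $s$. For large $j$, a deep filling can give $\tau|j$ only values in $X(\tau)\subseteq X_{q_s}$. By compactness, one $j$ ensures membership in $X_{q_s}$ for all such $\tau$. Hence deep fillings at high levels give filled patterns, which proves (B1).

For (B2), take a centre $\tau$ of $s$. By Corollary 4.4(1), the point $(\tau,w)$ has an incoming limit step within $\mathbf W$, necessarily from the type $\sigma$. In the rows witnessing this step, divide the two products at the ends of $J$. Some division occurs at infinitely many levels, and it gives $l_0,l,r,r_0$. ∎

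We define realized bundles recursively. A bundle is *realized* at $\sigma$ on $J$ if its top block is, and if the following holds for each subordinate of the top block. There is a sequence $\sigma_k\to\sigma$ at which its sub-bundle is realized on $J$, with the test of each slot $s$ inside the test of $\phi(s)$. If this subordinate carries the flag $(s,l,r)$, we also require centres $\tau_k$ of $s$ that converge to a centre of $\phi(s)$, with $(l,r)\in T(\sigma_k,J,\tau_k)$.

Given such sequences, the required properties of $\phi$, of the sets $P$, and of the flag follow from semicontinuity and from the fact that $\mathrm{Ch}(\sigma_k)$ eventually meets each top test.

**Lemma 5.4.** *A realized free bundle has left and right splittings into realized bundles at every $S$. These can be chosen so that repeated splitting and passage to sub-bundles produces only finitely many bundles, up to isomorphism.*

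*Proof.* We treat left splittings. Let $R$ be the union of the tests of the slots in $S$. Divide $J$ into three tests:

- $J_1$: not in $R$, and with no left sibling in $R$;
- $J_2$: in $R$, and with no left sibling in $R$;
- $J_3$: with a left sibling in $R$.

These are tests because labels at the next level record left siblings. They are consecutive intervals of $\sigma$, and $J_2$ is single.

We construct bundles on these intervals by induction on the underlying tree. In the induction, we are also given finitely many disjoint tests covering $\mathrm{Ch}(\sigma)\cap J$, each inside one $J_j$, and the new top slots must refine them. Initially these tests are $J_1,J_2,J_3$.

Intersect each given test with the test of each old top slot $s$, discarding intersections that miss $\mathrm{Ch}(\sigma)$. If an intersection contains a centre of $s$, keep it as one slot. Otherwise divide it by (∗) into slots, whose states are then strictly below $q_s$. In particular, all old centres remain centres. Define $P^-$ and $P^+$ by (S3). Dividing deeply filled rows at the ends of the three intervals shows that the new top blocks are realized and satisfy (S2).

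For each subordinate, apply the induction at $\sigma_k$ for large $k$, with the new top slots as the given tests. The number of slots produced is bounded independently of $k$. So the same three sub-bundles, with the same maps, occur along a subsequence. We attach these to the new top blocks. All maps are induced by inclusion of tests, so they commute.

If there is a flag, the limit of its centres $\tau_k$ is a centre of a new top slot. The $\tau_k$ eventually pass the test of that slot, and they remain centres. Along a further subsequence, they lie in the same new slot and $(l,r)$ divides in the same way. This supplies the new flag. Condition (S1) holds by the choice of the intervals.

For finiteness, define the *height* of a slot as the sum of the heights in $Q$ of its state and of the states of its successive images under $\phi$. Let $c=|Q|^N$, where $N$ is the number of blocks in the initial bundle. Within one factor, each old slot is replaced by at most $c$ slots, none of greater height.

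Suppose that one of them has the same height. Then it and all its images kept their states, so none of the corresponding intersections was divided. By induction from the top block, it is the only replacement of the old slot in that factor.

Consequently $\sum_s c^{\mathrm{height}(s)}$ does not increase when we pass to a factor. It does not increase when we pass to a sub-bundle either. This bounds the number of slots. ∎

**Lemma 5.5.** *There is a finite set of realized bundles, with $P^-=P^+=\{1\}$ and (O2a) at every vertex, whose links have the following properties.*

1. *Every limit step from $(\sigma,w)$ to $(\tau,w')$ gives a move from $(\kappa\sigma,w)$ to $(\kappa\tau,w')$.*
2. *Suppose that limit steps from $(\sigma_k,w)$ to $(\tau_k,w')$ converge to one from $(\sigma,w)$ to $(\tau,w')$. Then for infinitely many $k$ there is a link with sources $\kappa\sigma_k\le\kappa\sigma$ and targets $\kappa\tau_k\le\kappa\tau$ whose action sends $w'$ to $w$.*

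*Proof.* Let $J$ be the test that everything passes. Suppose that we are given $\sigma\in\Sigma$, a head $q\le\kappa(\sigma)$ with the same sets as $\sigma$, finitely many disjoint tests covering $\mathrm{Ch}(\sigma)$, and possibly a type in $\mathrm{Ch}(\sigma)$ that is to be a centre. We construct a free bundle realized at $\sigma$ by induction on $q$.

For each $w$ in $X(\sigma)$ or $Z(\sigma)$, choose an outgoing limit step as in Corollary 4.4(1). Use (∗) to refine the given tests so that the targets of these steps, and the prescribed type, are centres. The resulting top block satisfies (O2a).

For each live $q'<q$, Lemma 5.2 gives a sequence converging to $\sigma$ at which $q'$ can serve as head. Apply the induction along this sequence, with the top slots as the given tests. The resulting bundles have bounded size, so one of them occurs, with the same map $\phi$, along a subsequence. Attach it as a subordinate.

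For (1), use head $\kappa\sigma$ and prescribe the centre $\tau$. For (2), start with the same bundle and perform the construction also at $\sigma_k$, with head $\kappa\sigma_k$ and centre $\tau_k$, refining the top slots. Along a subsequence, the resulting bundle, its map $\phi$, and the triple witnessing the step are constant. Attach this bundle as one more subordinate, and flag the triple.

There are only finitely many combinations of sources, targets and actions. We keep one bundle for each combination that arises. ∎

### 5.4 The routes

Take the bundles of Lemma 5.5 as seeds, and close under splitting and sub-bundles using Lemma 5.4. By Corollary 4.4(1), every live state heads a seed. Condition (O5) holds because the pairs in $Z$ consist of distinct values. The next lemma therefore completes the proof of Theorem 5.1.

**Lemma 5.6.** *The links of the seeds satisfy (O4).*

*Proof.* Fix $n\ge1$. The configurations to be joined are images under $\kappa$ of points $p,p'$. By Corollary 4.4, we have:

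- a limit walk of length $4n$ from $p$ to some point $p_1$;
- a limit walk of length $2n$ from some point $p_2$ to $p'$;
- at every level, a walk from the projection of $p_1$ to that of $p_2$.

Let $U$ be the set of points whose image is reachable from that of $p$ by an $n$-route. By Lemma 5.5(1), $U$ is closed under limit steps. We claim that some level $j$ has this property:

**(†)** If two limit walks of length $2n$ agree at level $j$, and the first starts in $U$, then the second ends in $U$.

Otherwise, take counterexamples $\gamma_k,\gamma_k'$ that agree at level $k$. Along a subsequence, both converge to one limit walk $\delta$. Applying Lemma 5.5(2) successively to the first $n$ steps gives a jump of length $n$ from the start of some $\gamma_k$ to the midpoint of $\delta$. So this midpoint is in $U$. Applying it to the last $n$ steps gives a jump from the midpoint to the end of some $\gamma'_k$. This is a contradiction.

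By König's lemma, there is a level $i\ge j$ such that every walk of length $4n$ at level $i$ agrees at level $j$ with a limit walk. Concatenate our three walks at level $i$. Call a position $t\ge2n$ on the result *safe* if every limit walk that agrees at level $j$ with the segment $[t-2n,t]$ ends in $U$.

The positions from $2n$ to $4n$ are safe by (†), because the initial limit walk lies in $U$. Suppose that $t$ is safe and that $t+2n$ is a position. Take a limit walk agreeing at level $j$ with $[t-2n,t+2n]$. Its midpoint is in $U$, so (†) shows that $t+2n$ is safe. Hence the last position is safe, and $p'\in U$. ∎

## 6 Decidability results

**Theorem 6.1.** *It is decidable whether a regular language of finite unranked trees is definable in two-variable logic with child, descendant and sibling order.*

*Proof.* Condition (H) concerns finitely many regular word languages, so it is decidable by [11].

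We can also check whether given finite data form a finite presentation. The conditions on values of trees and on filled patterns are emptiness tests for regular languages. All the others are finite checks, except for the quantifier over $n$ in (O4).

Put $N=|Q|^2|H|^2$. A jump of length at least $N$ passes twice through the same pair of states with the same tuple of values. Repeating this loop gives arbitrarily long jumps with the same ends. So (O4) holds for all $n$ if it holds for $n=N$, and this is a question about paths in a finite graph.

If (H) fails, we reject. Otherwise we enumerate candidate presentations and formulas in parallel, converting each formula to a tree automaton and comparing its language with $L$. By Theorem 5.1, exactly one of the two enumerations succeeds. ∎

**Corollary 6.2.** *It is decidable whether a regular language of ranked trees is definable in two-variable logic with the descendant relation and the $i$-th child relations. Adding the sibling order and the next-sibling relation does not change this class.*

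*Proof.* The property of being an $i$-th child is expressible by nesting the left-sibling modality. Hence the set of correctly ranked trees is definable. On this set, the $i$-th child and next-sibling moves are expressible by our modalities. Conversely, a sibling is reached by going to the parent and then to a child of suitable index. So these logics define exactly the languages of ranked trees that are definable in our sense. ∎

## 7 Conclusion

We have shown that a regular tree language satisfying (H) is either definable in the navigational core of XPath 1.0 or has a finitely presented obstruction.

Two questions remain. The first is complexity, for which we have given no bound. The second concerns trees of unbounded degree with the next-sibling relation, which is included in the version of navigational XPath considered in [8, 9]. Our proof does not cover that case. Splitting a block at a first occurrence keeps the number of slots bounded, but recording the neighbour of every position does not.
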